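\documentclass[11pt]{amsart}
\usepackage{amssymb, mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\z}{\mathbf z}

\begin{document}

\title[Kostant partitions and the Gindikin-Karpelevich formula]
{Kostant partitions, canonical bases and the affine
Gindikin-Karpelevich formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Kim and Lee that
expands the affine Gindikin-Karpelevich product over the canonical basis. The
proof uses no induction and treats real and imaginary roots alike. It applies to
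every weight-preserving labelling of the canonical basis by Kostant
partitions, and such labellings exist for all symmetrizable Kac-Moody
algebras. We also derive the companion Casselman-Shalika formula, with
coefficients that are signed powers of $q^{-1}$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the two main formulas of Kim and Lee \cite{KL2}. For a
split reductive $p$-adic group, the formulas of Gindikin-Karpelevich and
Casselman-Shalika evaluate unipotent integrals of the spherical vector, and
each answer involves a product indexed by the positive roots. Bump and
Nakasuji \cite{BN}, McNamara \cite{McN}, and Kim and Lee \cite{KL1} turned such
products into sums over crystals or canonical bases.

For an untwisted affine Kac-Moody algebra $\mathfrak g$, Kim and Lee
\cite[Theorem 1.16 and Corollary 2.13]{KL2} showed that
\begin{align}
\prod_{\alpha\in\Delta^+}
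\left(\frac{1-q^{-1}\z^\alpha}{1-\z^\alpha}\right)^{\mult\alpha}
&=\sum_{b\in\mathbf B}(1-q^{-1})^{d(\phi(b))}\,\z^{\wt(b)},
\label{eqn-GK}\\
\chi(V(\lambda))\,\z^\rho\prod_{\alpha\in\Delta^+}
(1-q^{-1}\z^{-\alpha})^{\mult\alpha}
&=\sum_{b'\otimes b\in\mathfrak B_\lambda\otimes\mathfrak B_\rho}
G_\rho(b;q)\,\z^{\wt(b'\otimes b)}. \label{eqn-CS}
\end{align}
Here $\phi$ is the parametrization of the canonical basis $\mathbf B$
constructed in \cite{BCP, BeckNa}; the remaining notation is recalled below.
Their proof of \eqref{eqn-GK} follows the construction of $\phi$. The real
roots are divided into two infinite sequences, and each is handled by an
induction over growing subsets of $\mathbf B$ and a passage to the limit. The
imaginary roots are handled by a separate comparison with the generating
function of partitions. The three results are then multiplied. This is the
only proof of \eqref{eqn-GK} that we know in the literature; the later paper
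\cite{KLRS} quotes the identity from \cite{KL2}.

In this paper, we show that none of this structure is needed. If a
multi-partition is recorded by the multiplicities of its parts, then $\phi(b)$
becomes a Kostant partition and $d(\phi(b))$ becomes the size of its support.
The summand indexed by $b$ is then a single term in the expansion of the
product. Hence \eqref{eqn-GK} holds for \emph{every} weight-preserving
bijection from $\mathbf B$ to the Kostant partitions (Theorem \ref{thm-GK}).
Such bijections exist by a dimension count, so the identity extends to all
symmetrizable Kac-Moody algebras. The same expansion produces the coefficients
in \eqref{eqn-CS} (Theorem \ref{thm-CS}), and it absorbs the correction factor
in the affine integral of \cite{BGKP} (Corollary \ref{cor-A}).

We do not reprove the theorem of Beck and Nakajima. That theorem defines the
particular map $\phi$ of \cite{KL2}, so it is needed to state \eqref{eqn-GK}
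for that map. Neither our proof of the identity nor the existence of a
bijection satisfying it depends on their theorem.

The ingredients are not new. The expansion of a product over partitions goes
back to Euler. The weight $2^{d}$, which occurs at $q=-1$, is the one that
counts overpartitions \cite{CL}. The one-variable series that we use already
appears in the induction step of \cite{KL2}. Roots counted with multiplicity
are used as an index set in \cite{BCP, BeckNa}, and $d$ is read as the number
of distinct parts of a Kostant partition in \cite{KLRS, LS}. Closest to our
formulation is \cite[Lemma 5.3]{FGG}, where the finite-type identity is stated
for vector partitions and is deduced from the canonical basis theorem of
\cite{KL1}. We argue in the opposite direction.

\section{Gindikin-Karpelevich Formula}

Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra with positive roots
$\Delta^+$, and let $Q_+$ be the span of the simple roots over
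$\mathbb N=\{0,1,2,\dots\}$. The positive part $\mathbf U^+$ of the quantum
group over $\mathbb Q(v)$ is graded by $Q_+$, and its canonical basis
$\mathbf B$ consists of homogeneous elements \cite{Kash, Lusz}. We compute
with formal sums $\sum_{\mu\in Q_+}a_\mu\z^\mu$, where
$a_\mu\in\mathbb Z[q^{-1}]$.

We list the positive roots with multiplicity:
\[
\mathscr R=\{(\alpha,i)\mid \alpha\in\Delta^+,\ 1\le i\le\mult\alpha\},
\qquad \wt(\alpha,i)=\alpha .
\]
A \emph{Kostant partition} is a function $c:\mathscr R\to\mathbb N$ with finite
support. Let $\mathscr K$ be the set of these functions, and put
\[
\wt(c)=\sum_{r\in\mathscr R}c(r)\wt(r)
\quad\text{and}\quad d(c)=|\supp c| .
\]

\begin{Lem}[Euler]\label{lem-Euler}
For each $r\in\mathscr R$, let $f_r(x)=\sum_{j\ge0}a_r(j)x^j$ be a power series
over $\mathbb Z[q^{-1}]$ with $a_r(0)=1$. Then
\[
\prod_{r\in\mathscr R}f_r(\z^{\wt(r)})
=\sum_{c\in\mathscr K}\Big(\prod_{r\in\supp c}a_r(c(r))\Big)\z^{\wt(c)} .
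\]
\end{Lem}

\begin{proof}
Fix $\mu\in Q_+$. Only finitely many $r$ satisfy $\mu-\wt(r)\in Q_+$, and the
other factors contribute only their constant term $1$ to the coefficient of
$\z^\mu$. By the distributive law, this coefficient is the finite sum of
$\prod_r a_r(c(r))$ over all choices of exponents $c(r)$ with
$\sum_r c(r)\wt(r)=\mu$.
\end{proof}

\begin{Def}
A \emph{labelling} of $\mathbf B$ is a bijection $\phi:\mathbf B\to\mathscr K$
such that $\wt(\phi(b))=\wt(b)$ for all $b\in\mathbf B$.
\end{Def}

We now recall what $\phi$ and $d$ mean in \cite{KL2}. Suppose that
$\mathfrak g$ is of untwisted affine type $X_n^{(1)}$. The positive real roots
have multiplicity $1$ and are enumerated without repetition as $\beta_k$,
$k\in\mathbb Z$ \cite[Section 3.1]{BeckNa}. The other positive roots are
$m\delta$, $m\ge1$, each of multiplicity $n$. Let $\mathscr C$ be the set of
triples $\mathbf c=(\mathbf c_+,\mathbf c_0,\mathbf c_-)$, where
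$\mathbf c_+=(c_k)_{k\le0}$ and $\mathbf c_-=(c_k)_{k>0}$ are finitely
supported sequences in $\mathbb N$, and
$\mathbf c_0=(\pi^{(1)},\dots,\pi^{(n)})$ is an $n$-tuple of partitions. The
number $d(\mathbf c)$ counts the nonzero $c_k$ together with the distinct part
sizes of each $\pi^{(i)}$.

To $\mathbf c$ is attached an element
$L(\mathbf c)=E_{\mathbf c_+}S_{\mathbf c_0}E_{\mathbf c_-}$ of $\mathbf U^+$,
a product of divided powers of real root vectors and Schur polynomials in
imaginary root vectors. By construction, it is homogeneous of weight
\begin{equation}\label{eqn-wt}
\sum_{k\in\mathbb Z}c_k\beta_k+\sum_{i=1}^n|\pi^{(i)}|\,\delta .
\end{equation}
The \emph{Beck-Nakajima parametrization} \cite[Theorem 3.13]{BeckNa} is the
bijection $\phi:\mathbf B\to\mathscr C$ defined by
\begin{equation}\label{eqn-phi}
L(\phi(b))\in b+\sum_{b'\in\mathbf B}v^{-1}\mathbb Z[v^{-1}]\,b' .
\end{equation}

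A partition is determined by the multiplicities of its parts, and any finitely
supported sequence of multiplicities occurs. So we may identify $\mathscr C$
with $\mathscr K$ by setting
\[
c(\beta_k,1)=c_k,\qquad
c(m\delta,i)=\text{the number of parts of $\pi^{(i)}$ equal to $m$}.
\]
Then $d(\mathbf c)=|\supp c|$, and \eqref{eqn-wt} equals $\wt(c)$. By
\eqref{eqn-phi}, the element $b$ occurs with nonzero coefficient in the
homogeneous element $L(\phi(b))$, so the two have the same weight. Thus the
Beck-Nakajima parametrization is a labelling, and the following theorem
contains \cite[Theorem 1.16]{KL2}.

\begin{Thm}\label{thm-GK}
For any symmetrizable $\mathfrak g$ and any labelling $\phi$ of $\mathbf B$,
we have
\[
\prod_{\alpha\in\Delta^+}
\left(\frac{1-q^{-1}\z^\alpha}{1-\z^\alpha}\right)^{\mult\alpha}
=\sum_{b\in\mathbf B}(1-q^{-1})^{d(\phi(b))}\,\z^{\wt(b)} .
\]
\end{Thm}

\begin{proof}
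In Lemma \ref{lem-Euler}, take every $f_r(x)$ to be
\[
\frac{1-q^{-1}x}{1-x}=1+(1-q^{-1})(x+x^2+\cdots).
\]
The product becomes $\sum_{c\in\mathscr K}(1-q^{-1})^{d(c)}\z^{\wt(c)}$. Now
substitute $c=\phi(b)$.
\end{proof}

\begin{Rmk}
A labelling exists for every symmetrizable $\mathfrak g$. Indeed, let
$\mathfrak n_+$ be the sum of the positive root spaces. Then
$\dim\mathbf U^+_\mu=\dim U(\mathfrak n_+)_\mu$ for all $\mu\in Q_+$
(\cite[Section 33.1]{Lusz} and \cite[Theorem 9.11]{Kac}). The left side counts
the elements of $\mathbf B$ of weight $\mu$. By the classical
Poincar\'e-Birkhoff-Witt theorem, the right side counts the elements of
$\mathscr K$ of weight $\mu$. Any matching of these finite sets, for each
$\mu$, gives a labelling. We do not claim that there is a preferred one.
\end{Rmk}

\section{Casselman-Shalika Formula}

We keep $\mathfrak g$ symmetrizable and fix a labelling $\phi$. Let $W$ be the
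Weyl group and $P_+$ the set of dominant integral weights. Fix $\rho\in P_+$
taking the value $1$ on every simple coroot. For $\lambda\in P_+$, the
irreducible module $V(\lambda)$ has a crystal basis $\mathfrak B_\lambda$
\cite{Kash}, and its character is
$\chi(V(\lambda))=\sum_{b'\in\mathfrak B_\lambda}\z^{\wt(b')}$. The crystal
$\mathfrak B_\lambda\otimes\mathfrak B_\rho$ consists of all pairs
$b'\otimes b$, with $\wt(b'\otimes b)=\wt(b')+\wt(b)$.

In this section, formal sums are supported in finite unions of sets
$\nu-Q_+$, and we apply the results of Section 1 with $\z^{-\mu}$ in place of
$\z^\mu$. Put
\[
D_q=\z^\rho\prod_{\alpha\in\Delta^+}(1-q^{-1}\z^{-\alpha})^{\mult\alpha},
\qquad
N_{\lambda+\rho}=\sum_{w\in W}(-1)^{\ell(w)}\z^{w(\lambda+\rho)} .
\]
The series $D_1$ is invertible, and the Weyl-Kac character formula
\cite[Theorem 10.4]{Kac} states that
\begin{equation}\label{eqn-WK}
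N_{\lambda+\rho}=\chi(V(\lambda))\,D_1\qquad(\lambda\in P_+).
\end{equation}

\begin{Def}[\cite{KL2}]
For $\lambda\in P_+$, the polynomials
$H_{\lambda+\rho}(\mu;q)\in\mathbb Z[q^{-1}]$ are given by
\begin{equation}\label{eqn-H}
\sum_{\mu\in Q_+}H_{\lambda+\rho}(\mu;q)\,\z^{\lambda+\rho-\mu}
=N_{\lambda+\rho}\sum_{b\in\mathbf B}(1-q^{-1})^{d(\phi(b))}\z^{-\wt(b)} .
\end{equation}
\end{Def}

The coefficient $G_\rho(\cdot\,;q)$ in \cite{KL2} is an arbitrary function
$\mathfrak B_\rho\to\mathbb Z[q^{-1}]$ subject to
\begin{equation}\label{eqn-G}
\sum_{\substack{b\in\mathfrak B_\rho\\ \wt(b)=\rho-\mu}}G_\rho(b;q)
=H_\rho(\mu;q)\qquad\text{for all }\mu\in Q_+ .
\end{equation}

\begin{Thm}\label{thm-CS}\hfill
\begin{enumerate}
\item If $G_\rho$ satisfies \eqref{eqn-G}, then for all $\lambda\in P_+$ we have
\[
\sum_{\mu\in Q_+}H_{\lambda+\rho}(\mu;q)\,\z^{\lambda+\rho-\mu}
=\chi(V(\lambda))\,D_q
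=\sum_{b'\otimes b\in\mathfrak B_\lambda\otimes\mathfrak B_\rho}
G_\rho(b;q)\,\z^{\wt(b'\otimes b)} .
\]
\item There is a function $G_\rho$ satisfying \eqref{eqn-G} whose values are
powers of $-q^{-1}$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) By Theorem \ref{thm-GK}, the sum over $\mathbf B$ in \eqref{eqn-H} is
$D_q/D_1$. So \eqref{eqn-WK} gives the first equality. Its case $\lambda=0$
shows that \eqref{eqn-G} is equivalent to
\begin{equation}\label{eqn-DG}
D_q=\sum_{b\in\mathfrak B_\rho}G_\rho(b;q)\,\z^{\wt(b)} .
\end{equation}
Multiplying by $\chi(V(\lambda))$ gives the second equality.

(2) Lemma \ref{lem-Euler} with $f_r(x)=1-q^{-1}x$ gives
\begin{equation}\label{eqn-S}
D_q=\sum_S(-q^{-1})^{|S|}\,\z^{\rho-\wt(S)},
\end{equation}
where $S$ runs over the finite subsets of $\mathscr R$ and
$\wt(S)=\sum_{r\in S}\wt(r)$. By \eqref{eqn-WK} we have $N_\rho=D_1$, and the
substitution $\z^\nu\mapsto\z^{2\nu}$ turns this into $N_{2\rho}=D_1D_{-1}$.
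Comparing with \eqref{eqn-WK} for $\lambda=\rho$, we get the well-known
identity $\chi(V(\rho))=D_{-1}$ (cf.\ \cite[Exercise 10.1]{Kac}). Hence, by
\eqref{eqn-S} at $q=-1$, there is a bijection $b\mapsto S(b)$ from
$\mathfrak B_\rho$ onto the finite subsets of $\mathscr R$ with
$\wt(b)=\rho-\wt(S(b))$. With $G_\rho(b;q)=(-q^{-1})^{|S(b)|}$, the identity
\eqref{eqn-S} becomes \eqref{eqn-DG}.
\end{proof}

\begin{Rmk}
The Weyl-Kac formula, which is also used in \cite{KL2}, cannot be avoided
here: it is the case $q=1$ of the first equality in (1).
\end{Rmk}

\section{Applications}

We record two further choices of the series $f_r$ in Lemma \ref{lem-Euler}.

\subsection{Partial products and multi-partitions}

\begin{Cor}\label{cor-partial}
For any labelling $\phi$ and any subset $\mathscr R'\subset\mathscr R$, we have
\[
\prod_{r\in\mathscr R'}\frac{1-q^{-1}\z^{\wt(r)}}{1-\z^{\wt(r)}}
=\sum_{\substack{b\in\mathbf B\\ \supp\phi(b)\subset\mathscr R'}}
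(1-q^{-1})^{d(\phi(b))}\,\z^{\wt(b)} .
\]
\end{Cor}

\begin{proof}
In the proof of Theorem \ref{thm-GK}, take $f_r=1$ for $r\notin\mathscr R'$.
This removes exactly the terms with $\supp c\not\subset\mathscr R'$.
\end{proof}

The intermediate results
\cite[Proposition 1.3, Corollary 1.5 and Proposition 1.9]{KL2} are special
cases. The last of them, where $\mathscr R'$ consists of the pairs
$(m\delta,i)$, is the generating function of the $q$-deformed multi-partition
function studied in \cite[Section 3]{KL2}.

\subsection{The correction factor}

Let $\mathfrak g$ be the untwisted affinization of a simply-laced simple Lie
algebra with exponents $e_1,\dots,e_n$. The affine Gindikin-Karpelevich
integral \cite{BGKP} is the product in \eqref{eqn-GK} multiplied by
\[
A=\prod_{i=1}^n\prod_{m=1}^\infty
\frac{1-q^{-e_i}\z^{m\delta}}{1-q^{-e_i-1}\z^{m\delta}} .
\]
The factor $A$ is expanded on its own in \cite[Corollary 1.13]{KL2}. In type
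$A_n^{(1)}$, the whole expression is expanded over pairs of Young walls in
\cite{KLRS}. One sum over $\mathbf B$ is enough.

\begin{Cor}\label{cor-A}
For $c\in\mathscr K$, put
\[
a(c)=\prod_{(m\delta,i)\in\supp c}\Big((1-q^{-e_i})
\sum_{k=0}^{c(m\delta,i)-1}q^{-k(e_i+1)}\Big).
\]
Then for any labelling $\phi$ we have
\[
A\prod_{\alpha\in\Delta^+}
\left(\frac{1-q^{-1}\z^\alpha}{1-\z^\alpha}\right)^{\mult\alpha}
=\sum_{b\in\mathbf B}a(\phi(b))\,(1-q^{-1})^{d(\phi(b))}\,\z^{\wt(b)} .
\]
\end{Cor}

\begin{proof}
For the real roots, take $f_r$ as in the proof of Theorem \ref{thm-GK}. For
$r=(m\delta,i)$, take
\[
f_r(x)=\frac{(1-q^{-1}x)(1-q^{-e_i}x)}{(1-x)(1-q^{-e_i-1}x)}
=1+\frac{(1-q^{-1})(1-q^{-e_i})\,x}{(1-x)(1-q^{-e_i-1}x)} .
\]
For $j\ge1$, the coefficient of $x^j$ in this series is
$(1-q^{-1})(1-q^{-e_i})\sum_{k=0}^{j-1}q^{-k(e_i+1)}$. Apply Lemma
\ref{lem-Euler} and substitute $c=\phi(b)$.
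\end{proof}

\end{document}
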